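\documentclass[11pt]{extarticle}

\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm, indentfirst, microtype}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\E}{\mathrm E}
\DeclareMathOperator{\gsat}{gsat}
\newcommand{\ff}{\mathcal{F}}

\title{On the saturation game for intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players alternately claim $k$-subsets of $[n]$, keeping the claimed family intersecting, until it becomes maximal. One of them maximizes its covering number and the other minimizes it. Patk\'os and Vizer proved that for large $n$ the value of this game lies between $\frac12\sqrt k$ and $\frac 23k+O(1)$, and conjectured that it is linear in $k$. We prove their conjecture up to a logarithmic factor: the value is at least $(1-o(1))\frac{k\ln\ln k}{\ln k}$. This gives the corresponding improvement in the exponent of the game saturation number of intersecting families. We also show that our bound is the asymptotic value of the game stopped after $k$ rounds, and that a linear covering number cannot be forced in $k^{1+o(1)}$ rounds.
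\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$ and use ${[n]\choose k}$ for the collection of all $k$-element subsets of $[n]$. A family $\ff\subset{[n]\choose k}$ is \emph{intersecting} if no two of its members are disjoint, and it is \emph{maximal} if no further $k$-set can be added without losing this property. A \emph{cover} of $\ff$ is a set that meets all members of $\ff$, and the \emph{covering number} $\tau(\ff)$ is the minimum size of a cover. By the Erd\H os--Ko--Rado theorem \cite{EKR}, an intersecting family has at most ${n-1\choose k-1}$ members when $n\ge 2k$. Maximal intersecting families may be much smaller, and their size is governed by the covering number. Indeed, if $\ff$ is maximal and $\tau(\ff)=t$, then
\begin{equation}\label{eqsize}
{n-t\choose k-t}\le|\ff|\le k^t{n-t\choose k-t}.
\end{equation}
The upper bound comes from the branching argument of Erd\H os and Lov\'asz \cite{EL}; see \cite[Proposition~2.1]{PV} for a proof of both inequalities.

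F\"uredi, Reimer and Seress \cite{FRS} initiated the study of maximal structures that are built by two competing players. Their game was about triangle-free graphs, and many other \emph{saturation games} have been considered since then (see, e.g., \cite{CKRW, HKNS}). Patk\'os and Vizer \cite{PV} introduced the version for intersecting families. Two players take turns claiming a new set from ${[n]\choose k}$, which must intersect all sets claimed so far by either player. The game ends when the family is maximal. One player wants it to be small and the other wants it to be large, and its size under optimal play is the \emph{game saturation number} $\gsat(n,k)$.

In view of \eqref{eqsize}, for fixed $k$ and large $n$ the players are really competing over the covering number. Thus Patk\'os and Vizer defined the \emph{$\tau$-game}. It has the same moves, but the players, \emph{Maximizer} and \emph{Minimizer}, try to make the covering number of the final family large and small, respectively. We denote its value by $\tau(n,k)$. Both $\gsat(n,k)$ and $\tau(n,k)$ may depend on who starts. All statements below hold in both cases, and so we leave this out of the notation. It was proved in \cite{PV} that for $n\ge n_0(k)$
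\begin{equation}\label{eqpv}
\frac12\sqrt k\le\tau(n,k)\le\Big\lceil\frac{2k}3\Big\rceil+4,
\end{equation}
and, consequently, that $\gsat(n,k)=O_k(n^{k-\sqrt k/2})$. Patk\'os and Vizer conjectured that $\tau(n,k)$ is linear in $k$, so that $\gsat(n,k)=O_k(n^{(1-c)k})$ with an absolute constant $c>0$. As far as we know, neither bound in \eqref{eqpv} has been improved.

Our main result shows that $\tau(n,k)=k^{1-o(1)}$.

\begin{theorem}\label{main}
Fix $\epsilon>0$, let $k\ge k_0(\epsilon)$ and $n\ge k^2$. Then
$$\tau(n,k)\ge(1-\epsilon)\frac{k\ln\ln k}{\ln k}.$$
Moreover, Maximizer can ensure that the sets he claims in his first $k$ moves already have at least this covering number.
\end{theorem}

Together with \eqref{eqsize}, this gives the following bound on the length of the saturation game.

\begin{theorem}\label{main2}
Fix $\epsilon>0$, let $k\ge k_0(\epsilon)$ and $n\ge k^2$. Then $\gsat(n,k)\le k^k\, n^{k-(1-\epsilon)k\ln\ln k/\ln k}$.
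\end{theorem}

Theorem~\ref{main} falls short of the conjecture by a factor of $\ln k/\ln\ln k$, and the conjecture itself remains open. Can this factor be removed by a more careful strategy of a similar length? Kahn \cite{K} constructed intersecting families of $O(k)$ sets of size $k$ with covering number $k$, and it was suggested in \cite{PV} that they may be of use to Maximizer. It turns out that Minimizer can prevent any family of this kind from appearing early in the game. A \emph{round} consists of one move by each player.

\begin{theorem}\label{main3}
For every $\epsilon>0$ there is $\delta>0$ such that the following holds for $k\ge k_0(\epsilon)$, $n\ge k^2$ and $k\le N\le k^{1+\delta}$. Minimizer can ensure that the family of all sets claimed in the first $N$ rounds has covering number at most
$$(1+\epsilon)\frac{k}{\ln k}\ln\Big(\frac{N\ln k}{k}\Big).$$
\end{theorem}

In particular, for every $c>0$ there is $\delta>0$ such that Maximizer cannot force covering number $ck$ within $k^{1+\delta}$ rounds. For $N=k$ the bounds in Theorems~\ref{main} and~\ref{main3} match, including the constant.

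\begin{corollary}
If $n\ge k^2$ and the $\tau$-game is stopped after $k$ rounds, then its value is $(1+o(1))\frac{k\ln\ln k}{\ln k}$ as $k\to\infty$.
\end{corollary}

For the lower bound in \eqref{eqpv}, Maximizer keeps every element in at most two of his sets for about $\sqrt k$ rounds. Our proof of Theorem~\ref{main} also ends with a degree count, but it is applied to short series of consecutive moves rather than to single sets. Each series imitates a small random family with large covering number, of the kind used by Alon \cite{A}. The main difficulty is that Minimizer may compose his sets of elements that have already served in many series, and Maximizer is then forced to use them again. We deal with it by giving up randomly chosen old series, which frees their elements for the new ones.

\section{Proofs}

\subsection{Preliminaries}

We use the following form of Hoeffding's inequality.

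\begin{theorem}[Theorems 2 and 4 in \cite{H}]\label{hoeff}
Let $X$ be the sum of $Q$ terms sampled uniformly and without replacement from a finite list of numbers in $[0,u]$. Then $\Pr[X\le \E X-t]\le\exp\big(-\frac{2t^2}{Qu^2}\big)$ for every $t>0$.
\end{theorem}

The first lemma provides the family that each series imitates. It is a standard random construction, cf.\ \cite{A}.

\begin{lemma}\label{template}
Fix $0<\epsilon<1$ and let $k$ be sufficiently large. Put $h=\lceil\ln\ln k\rceil$ and $D=\lfloor h^{-30}\ln k\rfloor$. Then there are sets $J_1,\dots,J_D\in{[h^4]\choose h^3}$ such that $\tau(\{J_1,\dots,J_D\})>(1-\epsilon)h^2$.
\end{lemma}

\begin{proof}
Choose the sets $J_i$ uniformly and independently. A fixed subset of $[h^4]$ of size $g=\lfloor(1-\epsilon)h^2\rfloor$ is disjoint from $J_i$ with probability
$$\prod_{a=0}^{g-1}\Big(1-\frac{h^3}{h^4-a}\Big)=e^{-(1+o(1))g/h}\ge(\ln k)^{-1+\epsilon/2}.$$
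Hence the probability that there is a cover of size $g$ is at most $2^{h^4}\exp\big(-D(\ln k)^{-1+\epsilon/2}\big)<1$.
\end{proof}

The second lemma allows Maximizer to intersect a small number of sets per move without using any element too often.

\begin{lemma}\label{online}
Let $W\ge3$, $L=\lceil\log_2W\rceil+2$ and $N\le\frac{k}{4L\ln W}$. Suppose that at each of $N$ steps we are given a family of at most $W$ sets of size $k$ and have to select its cover before the next step. Then we can do it so that every element is selected fewer than $L$ times.
\end{lemma}

\begin{proof}
For $i\in[L-1]$ put $n_i=2^{1-i}NW$, and note that $n_{L-1}\le N<k/L$. We maintain the following property: after $t$ steps no element has been selected $L$ times, and for each $i\in[L-1]$ at most $\frac tNn_i$ elements have been selected at least $i$ times.

Consider the next step. For $0\le i\le L-1$, let $V_i$ be the set of elements that have been selected exactly $i$ times. Assign each given set $S$ to an index $i$ with $|S\cap V_i|\ge k/L$. No set is assigned to $L-1$, since $|V_{L-1}|<k/L$. The sets assigned to $0$ are covered by at most $W=n_1/N$ elements of $V_0$.

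Suppose that some sets are assigned to $i\in[L-2]$. Each of them contains at least a $\rho$-fraction of $V_i$, where $\rho=\frac k{Ln_i}\le1$. We repeatedly select an element of $V_i$ that lies in the largest number of those of them that are still uncovered. Each time, the number of uncovered sets is multiplied by at most $1-\rho<e^{-\rho}$. Thus we select at most
$$\Big\lceil\frac{\ln W}\rho\Big\rceil\le\frac{2Ln_i\ln W}k\le\frac{n_i}{2N}=\frac{n_{i+1}}N$$
elements of $V_i$, and the property is preserved.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Fix $0<\epsilon<1$. We prove the bound with $1-3\epsilon$ in place of $1-\epsilon$, and we assume throughout that $k$ is large. The game is finite and has perfect information. Therefore, it suffices to fix an arbitrary deterministic strategy of Minimizer and to give a randomized strategy of Maximizer that succeeds against it with positive probability.

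\medskip
\emph{Parameters.} Let $h$, $D$ and $J_1,\dots,J_D$ be as in Lemma~\ref{template}. Let $\ell$ be the largest integer such that $h^{-7\ell}\ln k\ge2h^2$. Clearly, $1\le\ell\le h$. Put $Q_0=k$, and for $j\in[\ell]$ let $Q_j$ be the largest power of $2$ that does not exceed $\exp(h^{-7j}\ln k)$. For every $j\in[\ell]$ we have
\begin{equation}\label{eqq}
\ln Q_j\ge h^2,\qquad\ln Q_{j-1}\le2h^7\ln Q_j,\qquad\ln Q_1\le h^{-7}\ln k,\qquad\ln Q_\ell\le2h^9.
\end{equation}
Next, put
$$d_1=h^{11},\qquad P_1=P=\Big\lfloor\frac{h^{10}k}{(1+\epsilon)\ln k}\Big\rfloor,\qquad\text{and}\qquad d_j=h^9,\quad P_j=h^4P\quad\text{for }2\le j\le\ell.$$
Then $Q_j\le P_j\le k$, and
\begin{equation}\label{eqmean}
\frac{kd_1}{hP_1}\ge(1+\epsilon)\ln k,\qquad\qquad\frac{kd_j}{hP_j}\ge\frac{\ln k}{h^6}\ge h\ln Q_{j-1}\quad\text{for }2\le j\le\ell.
\end{equation}
Finally, let $B$ be the smallest multiple of $Q_1$ that is at least $hP$, and put $N=BD$. We have $B\le2hP$ and $N\le2k/h^{19}$.

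We describe the first $N$ moves of Maximizer. They are split into $B$ \emph{series} of $D$ consecutive moves. For each $j\in[\ell]$, the series are grouped into \emph{$j$-phases} of $Q_j$ consecutive series. For $j\ge2$ the number $Q_j$ divides $Q_{j-1}$, and so each $(j-1)$-phase is a union of $j$-phases. A phase starts immediately before the first move of Maximizer in it, and lasts until the next phase of the same kind starts.

\medskip
\emph{Cards and tokens.} For each $j\in[\ell]$, Maximizer keeps a deck of $kQ_{j-1}^2$ \emph{$j$-cards} and a collection of $P_j$ \emph{$j$-slots}. Every $j$-card owns $d_j$ \emph{tokens}. Before the game, each of these tokens is placed in a uniformly random $j$-slot. At the start of every $j$-phase Maximizer does the following.
\begin{itemize}
\item He picks a uniformly random sequence of $Q_j$ distinct $j$-slots and assigns them, in order, to the $Q_j$ series of the phase.
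\item He moves every token that lies in one of the picked slots to a uniformly random picked slot, and gives it a new uniformly random \emph{label} from $[h^4]$.
\end{itemize}
All these choices are made independently. They do not depend on the moves of the players, and they involve the tokens of all cards, whether the cards are in use or not. Each series gets one $j$-slot for every $j\in[\ell]$.

In the course of the game, Maximizer deals cards to the elements of $[n]$. An element gets at most one $j$-card for each $j$ and keeps it forever. The \emph{tokens of an element} are the tokens of its cards. Every element gets a $1$-card as soon as it appears in a claimed set. The other cards are dealt in rule (a) below.

\medskip
\emph{The strategy.} Suppose that Maximizer is about to make the $i$-th move of some series. The \emph{level} of a previously claimed set $S$ (of either player) is the smallest $j\in[\ell]$ such that $S$ was claimed before the start of the current $j$-phase. If there is no such $j$, then $S$ is \emph{recent}. There are at most $2N\le k$ sets of level $1$, at most $2DQ_{j-1}$ sets of level $j\ge2$, and at most $2DQ_\ell$ recent sets. The family of sets of level $j$ does not change during a $j$-phase.

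We call a set of level $j$ \emph{rich} if at least $k-\sqrt k$ of its elements had a $j$-card at the start of the current $j$-phase. All sets of level $1$ are rich. Maximizer chooses one element in each previously claimed set $S$ as follows.
\begin{enumerate}[label=(\alph*)]
\item If $S$ has level $j$ and is not rich, he chooses an element of $S$ that had no $j$-card before this move, and deals it a $j$-card.
\item If $S$ has level $j$ and is rich, he chooses an element of $S$ that has a token in the $j$-slot of the current series with a label from $J_i$. If there is no such element, he chooses an arbitrary element of $S$, and the series is declared \emph{spoiled}.
\item If $S$ is recent, he chooses an element of $S$ from the cover of the recent sets that is provided by Lemma~\ref{online} with $W=\lfloor e^{3h^9}\rfloor$. The steps in the lemma are the $N$ moves of Maximizer.
\end{enumerate}
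At most $2N<k$ elements are chosen. He completes them to a $k$-set by \emph{filler} elements that belong to no claimed set, and claims this $k$-set.

Let us check that the strategy is well-defined. For $j\ge2$, at most $DQ_j\cdot2DQ_{j-1}=k^{o(1)}<\sqrt k$ $j$-cards are dealt during a $j$-phase, and so the element required in (a) exists. In total, at most $2NDQ_{j-1}\le kQ_{j-1}^2$ such cards are dealt, as well as at most $2Nk\le kQ_0^2$ $1$-cards, and so the decks do not run out. By \eqref{eqq} we have $2DQ_\ell\le W$. In the notation of Lemma~\ref{online}, we have $L\le5h^9$ and $4L\ln W\le60h^{18}\le k/N$, and so the lemma applies. There are enough fillers, since $n\ge k^2\ge2Nk$. The new set intersects all previous ones, and it differs from them since it contains a filler. Thus the move is legal.

\medskip
\emph{Few series are spoiled.} Minimizer could spoil a series by claiming a set whose tokens are concentrated in a few slots. We first show that there are no such sets. Call a $j$-phase \emph{regular} if the following holds immediately before its start: for every set $A$ of at most $k$ $j$-cards and every set $I$ of at most $P_jQ_j^{-1/4}$ $j$-slots, fewer than $kd_j/h$ tokens of $A$ lie in $I$.

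\begin{lemma}\label{regular}
With probability at least $1-1/k$, all phases are regular.
\end{lemma}

\begin{proof}
Condition on all sequences of picked slots. Then the tokens move independently of each other. Each redistribution preserves the uniform distribution on the slots, and so at any given moment the positions of the tokens of $j$-cards are independent and uniform.

Fix a $j$-phase. It is enough to consider $|A|=k$. For given $A$ and $I$, the probability that at least $kd_j/h$ of the $kd_j$ tokens of $A$ lie in $I$ is at most
$$2^{kd_j}Q_j^{-\frac{kd_j}{4h}}\le Q_j^{-\frac{kd_j}{5h}}\le Q_{j-1}^{-\frac{hk}{10}},$$
where we used \eqref{eqq} and $d_j\ge h^9$. The number of pairs $(A,I)$ is at most $(eQ_{j-1}^2)^k\,2^{P_j}\le Q_{j-1}^{3k}$. Thus the phase fails to be regular with probability at most $2^{-k}$. There are at most $\ell B\le k$ phases in total.
\end{proof}

\begin{lemma}\label{spoiled}
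Each series is spoiled with probability at most $1/\ln k$.
\end{lemma}

\begin{proof}
Fix a series and $j\in[\ell]$. Condition on everything that happened before the start of the $j$-phase containing this series, and assume that the phase is regular. This determines the rich sets of level $j$. Fix one such set $S$ and $i\in[D]$. We bound the probability that rule (b) finds no suitable element of $S$ at the $i$-th move of the series.

Let $A$ be the set of $j$-cards held by the elements of $S$ at the start of the phase, so that $k-\sqrt k\le|A|\le k$. For a $j$-slot $s$, let $a_s$ be the number of tokens of $A$ in $s$ before the redistribution. Put $u=kd_jQ_j^{1/4}/P_j$. Define $b_s=a_s$ if $a_s\le u$, and $b_s=0$ otherwise. At most $P_jQ_j^{-1/4}$ slots satisfy $a_s>u$, and regularity implies that
$$\sum_sb_s\ge(k-\sqrt k)d_j-\frac{kd_j}h\ge\Big(1-\frac2h\Big)kd_j.$$
Let $X$ be the sum of $b_s$ over the $Q_j$ picked slots. Applying Theorem~\ref{hoeff} with $t=\frac{kd_jQ_j}{hP_j}$ and using $Q_j\ge e^{h^2}$, we get
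$$\Pr\Big[X\le\Big(1-\frac3h\Big)\frac{kd_jQ_j}{P_j}\Big]\le\exp\Big(-\frac{2\sqrt{Q_j}}{h^2}\Big)\le k^{-3}.$$
Suppose that this event does not occur. At least $X$ tokens of $A$ are redistributed. Each of them, independently, lands in the $j$-slot of our series and gets a label from $J_i$ with probability $\frac1{hQ_j}$. The probability that none of them does so is at most
$$\exp\Big(-\Big(1-\frac3h\Big)\frac{kd_j}{hP_j}\Big).$$
By \eqref{eqmean}, this is at most $k^{-1-\epsilon/2}$ for $j=1$ and at most $Q_{j-1}^{-3}$ for $j\ge2$. Both of these bounds are at least $k^{-3}$. Summing over $j$, $i$ and $S$, and using Lemma~\ref{regular}, we conclude that the series is spoiled with probability at most
$$\frac1k+Dk\cdot2k^{-1-\epsilon/2}+\sum_{j=2}^\ell2D^2Q_{j-1}\cdot2Q_{j-1}^{-3}\le\frac1k+2Dk^{-\epsilon/2}+4hD^2e^{-2h^2}\le\frac1{\ln k}.$$
In the last inequality we used $D\le\ln k\le e^h$.
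\end{proof}

\emph{Many series survive.} We say that a series \emph{survives} if none of its $\ell$ slots is assigned to a later series. A token that lies in a slot of a surviving series during that series is never moved again. In particular, this can happen to a given token for at most one surviving series.

\begin{lemma}\label{survive}
The expected number of surviving series is at least $(1-5/h)P$.
\end{lemma}

\begin{proof}
There are $B/Q_1$ $1$-phases, and so a given $1$-slot is never picked with probability
$$\Big(1-\frac{Q_1}P\Big)^{B/Q_1}\le e^{-B/P}\le e^{-h}.$$
For every $1$-slot that is picked, consider the last series to which it is assigned. This gives, in expectation, at least $(1-e^{-h})P$ series whose $1$-slot is not assigned again.

For $j\ge2$, the $j$-slot of a given series is picked in a later phase with probability at most $\frac B{Q_j}\cdot\frac{Q_j}{P_j}=\frac B{P_j}$. Hence the expected number of series to which this happens for some $j\ge2$ is at most $\frac{\ell B^2}{h^4P}\le\frac{4P}h$. The lemma follows, since $e^{-h}\le1/h$.
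\end{proof}

Call a series \emph{good} if it survives and is not spoiled. By Lemmas~\ref{spoiled} and~\ref{survive}, the expected number of good series is at least $(1-5/h)P-B/\ln k\ge(1-6/h)P$. Thus, with positive probability, there are at least $(1-6/h)P$ good series. It remains to show that in this case any cover $C$ of the $N$ sets of Maximizer is large.

Take a good series $\sigma$, and let $F_1,\dots,F_D$ be the sets that Maximizer claimed in it. Let $t(\sigma)$ be the number of tokens that belong to elements of $C$ by the end of $\sigma$ and lie in the slots of $\sigma$ during $\sigma$. Let $e(\sigma)$ be the number of pairs $(x,i)$ such that $x\in C$ was put into $F_i$ by rule (a), by rule (c), or as a filler.

Form a set $\Gamma\subset[h^4]$ from the labels that these $t(\sigma)$ tokens have during $\sigma$, and from one element of $J_i$ for each of the $e(\sigma)$ pairs $(x,i)$. We claim that $\Gamma$ meets every $J_i$. Indeed, take $x\in C\cap F_i$. If $x$ was put into $F_i$ by rule (b), then it has a token with a label from $J_i$ in a slot of $\sigma$, because $\sigma$ is not spoiled. Otherwise, the pair $(x,i)$ is counted in $e(\sigma)$. By Lemma~\ref{template}, we get
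\begin{equation}\label{eqseries}
t(\sigma)+e(\sigma)\ge|\Gamma|>(1-\epsilon)h^2.
\end{equation}

We now sum \eqref{eqseries} over all good series and bound the contribution of a fixed $x\in C$ to the left-hand side. It has at most $\sum_jd_j\le h^{11}+h^{10}$ tokens, and each of them is counted for at most one good series. Over the $N$ moves, $x$ is used at most $\ell$ times in rule (a), fewer than $L\le5h^9$ times in rule (c), and at most once as a filler. Thus its contribution is at most $h^{11}+2h^{10}$, and
$$|C|\ge\frac{(1-6/h)P\cdot(1-\epsilon)h^2}{h^{11}+2h^{10}}=(1-o(1))\frac{1-\epsilon}{1+\epsilon}\cdot\frac{hk}{\ln k}\ge(1-3\epsilon)\frac{k\ln\ln k}{\ln k}.$$
Since $N\le k$ and the covering number cannot decrease in the rest of the game, this completes the proof of Theorem~\ref{main}.

\subsection{Proof of Theorem~\ref{main3}}

Minimizer spends a few moves to force almost all later sets to meet most blocks of a fixed collection. One of the blocks is then almost a cover.

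We may assume that $\epsilon<1$. Put
$$g=\Big\lceil\frac{N\ln k}k\Big\rceil,\qquad r=\Big\lfloor\Big(1-\frac\epsilon4\Big)\frac{\ln k}{\ln(eg)}\Big\rfloor,\qquad m=gr.$$
We choose $\delta<1/2$ so small that $r\ge10/\epsilon$ for all large $k$ and all $N\le k^{1+\delta}$. Note that ${m\choose r}\le(eg)^r\le k^{1-\epsilon/4}$. Fix pairwise disjoint blocks $X_1,\dots,X_m\subset[n]$ of size $\lceil k/r\rceil$. This is possible since $m\lceil k/r\rceil\le2gk\le k^2$. For $R\in{[m]\choose r}$ put $X_R=\bigcup_{i\in R}X_i$, so that $|X_R|\ge k$.

Minimizer makes one move for each $R\in{[m]\choose r}$, and then plays arbitrarily. During these moves he maintains a set $Z$, which is initially empty. Before the move corresponding to $R$, he adds to $Z$ an element of the last set of Maximizer (if there is one) and an element that lies in no claimed set. Then he claims a $k$-set $G_R$ such that
$$Z\subset G_R\subset Z\cup X_R.$$
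Such a set exists, since at all times $|Z|\le2k^{1-\epsilon/4}<k$. It has not been claimed before, because it contains a new element. It intersects all claimed sets, because $Z$ does.

From now on, $Z$ denotes the final version of this set. It covers all sets claimed up to and including the last $G_R$. Any later set that avoids $Z$ intersects every $G_R$, hence every $X_R$, and so it is disjoint from at most $r-1$ blocks. At most $2N$ sets are claimed in the first $N$ rounds. By averaging, there is a block $X_i$ such that at most
$$2N\cdot\frac{r-1}m\le\frac{2N}g\le\frac{2k}{\ln k}$$
of them avoid $Z\cup X_i$. Adding one element from each of these sets to $Z\cup X_i$, we obtain a cover of size at most
\begin{equation}\label{eqcover}
\frac kr+1+2k^{1-\epsilon/4}+\frac{2k}{\ln k}.
\end{equation}
Put $T=\frac k{\ln k}\ln\big(\frac{N\ln k}k\big)$. Since $r\ge10/\epsilon$ and $g\ge\ln k$, we have
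$$\frac kr\le\frac{k\ln(eg)}{(1-\epsilon/4)(1-\epsilon/10)\ln k}\le\Big(1+\frac{2\epsilon}3\Big)T$$
for large $k$. The remaining terms in \eqref{eqcover} are $o(T)$, because $T\ge\frac{k\ln\ln k}{\ln k}$. Thus the cover has size at most $(1+\epsilon)T$, as claimed.

\begin{thebibliography}{9}

\bibitem{A} N. Alon, \emph{Transversal numbers of uniform hypergraphs}, Graphs Combin. 6 (1990), 1--4.

\bibitem{CKRW} J.\,M. Carraher, W.\,B. Kinnersley, B. Reiniger and D.\,B. West, \emph{The game saturation number of a graph}, J. Graph Theory 85 (2017), 481--495.

\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 12 (1961), 313--320.

\bibitem{EL} P. Erd\H os and L. Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, in: Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai 10 (1975), 609--627.

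\bibitem{FRS} Z. F\"uredi, D. Reimer and \'A. Seress, \emph{Hajnal's triangle-free game and extremal graph problems}, Congr. Numer. 82 (1991), 123--128.

\bibitem{HKNS} D. Hefetz, M. Krivelevich, A. Naor and M. Stojakovi\'c, \emph{On saturation games}, European J. Combin. 51 (2016), 315--335.

\bibitem{H} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{K} J. Kahn, \emph{On a problem of Erd\H os and Lov\'asz. II: $n(r)=O(r)$}, J. Amer. Math. Soc. 7 (1994), 125--143.

\bibitem{PV} B. Patk\'os and M. Vizer, \emph{Game saturation of intersecting families}, Cent. Eur. J. Math. 12 (2014), 1382--1389.

\end{thebibliography}

\end{document}
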